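# Ishikawa's Pfaffians for totally symmetric self-complementary plane partitions, by expanding a product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishikawa expressed the refined generating functions of totally symmetric self-complementary plane partitions as bordered Pfaffians. We prove his general theorem, with all its parameters, without the Lindström–Gessel–Viennot lemma or the minor summation formula. Each row of the border lists the coefficients of a product of linear factors. We multiply these out. The unwanted terms regroup into Pfaffians with two equal rows, and each remaining term is the weight of one plane partition.

## 1. Statements

Fix integers $n\ge1$ and $m\ge0$, and an even integer $N\ge0$. Put $M=n+m$.

Let $\mathcal P_{n,m}$ be the set of column-strict plane partitions with at most $n$ columns whose parts in column $j$ are at most $M-j$. A part of column $j$ equal to $M-j$ is *saturated*. For $c\in\mathcal P_{n,m}$, let $\lambda=(\lambda_1,\dots,\lambda_n)$ be its list of column lengths. Give a part $v$ the weight $s_v$ if it is saturated and $y_v$ otherwise, where all $s_v,y_v$ are indeterminates. Let $w(c)$ be the product of these weights.

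Define
$$H_0=1,\qquad H_d=(1+y_1z)\cdots(1+y_{d-1}z)(1+s_dz)\quad(d\ge1),\qquad f_j=z^{n-j}H_{M-j}.$$

Let $A$ be any skew-symmetric matrix of size $n+N$. For polynomials $g_1,\dots,g_n$ in $z$, put
$$\Phi_A(g_1,\dots,g_n)=\operatorname{Pf}\begin{pmatrix}0&G\\-G^{\mathsf T}&A\end{pmatrix},$$
where row $j$ of $G$ lists the coefficients of $1,z,\dots,z^{n+N-1}$ in $g_j$. If $\lambda_1\le N$, let $A_\lambda$ be $A$ with the rows and columns numbered $\lambda_j+n+1-j$ $(1\le j\le n)$ deleted.

**Theorem 1.**
$$\Phi_A(f_1,\dots,f_n)=\sum_{c\in\mathcal P_{n,m},\ \lambda_1\le N}(-1)^{|\lambda|}\operatorname{Pf}(A_\lambda)\,w(c).$$

This contains Ishikawa's main theorem [I, Theorem 7.2]. To recover his notation, let
$$\overline U_r(c)=\#\{\text{parts equal to }r\}+\#\{\text{saturated parts less than }r\},$$
and set
$$y_v=t_vx_v,\qquad s_v=t_vt_{v+1}\cdots t_M\,x_v. \tag{1}$$
Then $w(c)=\prod_r t_r^{\overline U_r(c)}\prod_{\text{parts }v}x_v$ is his weight, and $G$ is his matrix $J_nB^N_{n,m}(\mathbf t,\mathbf x)$. His hypothesis $N\ge M-1$ makes the restriction $\lambda_1\le N$ automatic.

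### The Mills–Robbins–Rumsey statistics

Let $\mathcal B_{n,m}$ be the set of integer arrays $b=(b_{ij})_{1\le i\le j\le M-1}$ that decrease weakly along rows and columns and satisfy $\max(n-i,0)\le b_{ij}\le n$. For $m=0$, these are the arrays by which [MRR] encodes totally symmetric self-complementary plane partitions (TSSCPPs). With the convention $b_{i,M}=n-i$, define for $1\le r\le M$
$$U_r(b)=\sum_{i=1}^{M-r}(b_{i,i+r-1}-b_{i,i+r})+\#\{i: M-r<i<M,\ b_{i,M-1}>n-i\},$$
and put $\overline U_r(b)=M-1-U_r(b)$. Let $\mathcal B^k_{n,m}$ consist of the arrays whose first $M-1-k$ columns have all entries equal to $n$.

Let $\Pi_A(t,u)$ denote $\Phi_A(f_1,\dots,f_n)$ with
$$H_0=1,\qquad H_1=1+tuz,\qquad H_d=(1+tz)(1+uz)(1+z)^{d-2}\quad(d\ge2). \tag{2}$$
We use two skew-symmetric matrices of size $n+N$, specified by their entries for $i<j$. The matrix $\bar S$ has entries $(-1)^{j-i-1}$. The matrix $\bar L$ has the same entries, multiplied by $\varepsilon$ when $i\le n+k$ if $k$ is even, and when $j\le n+k$ if $k$ is odd.

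**Theorem 2.** Let $2\le r\le M$.

(a) If $N\ge M-1$, then
$$\sum_{b\in\mathcal B_{n,m}}t^{\overline U_1(b)}u^{\overline U_r(b)}=\Pi_{\bar S}(t,u).$$

(b) If $0\le k\le\min(N,M-1)$, then
$$\sum_{b\in\mathcal B^k_{n,m}}t^{\overline U_1(b)}u^{\overline U_r(b)}=\lim_{\varepsilon\to0}\varepsilon^{-\lfloor k/2\rfloor}\,\Pi_{\bar L}(t,u).$$

(c) If $m=0$, then (a) also holds with $U_1,U_r$ in place of $\overline U_1,\overline U_r$.

Setting $u=1$ or $t=1$ gives the singly refined formulas for every $1\le r\le M$. When $M=1$ there is only the empty array, and these formulas read $1=1$. Thus Theorem 2 contains the three results announced in the introduction of [I], namely Theorems 1.2, 1.4 and 1.6. The last has a misprint, explained in Section 5.

## 2. Earlier proofs and what is new

Stembridge [Ste] expressed the number of TSSCPPs as a Pfaffian, using nonintersecting paths and the sum-of-minors formula of Okada [O]. Andrews [A] evaluated it. Zeilberger [Z] gave a constant term formula, and Krattenthaler [K] evaluated the count for general $m$.

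Ishikawa's proof of the refined formulas passes from $\mathcal B_{n,m}$ through TSSCPPs to $\mathcal P_{n,m}$, and then to lattice paths. The Lindström–Gessel–Viennot (LGV) lemma [L, GV] gives a determinant for each shape. The minor summation formula [IW1, IW2] then adds up these determinants.

Fonseca and Zinn-Justin [FZ] read the paths directly off the array. They obtain a weighted constant term from the LGV lemma and a Littlewood identity. They also prove the much deeper equality with the doubly refined count of alternating sign matrices, which is not claimed in [I] or here. Fischer [F] treats Magog trapezoids by paths and the LGV lemma as well.

The shortest earlier route to Theorem 1 that I know therefore has three parts: a direct path encoding, the LGV lemma, and minor summation. Both tools have short modern proofs, by Grassmann integration [CKT] and by multilinear reduction to $0$–$1$ matrices [C+], respectively.

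**What is new** is the proof in Section 3, which replaces all three parts by one expansion of the Pfaffian itself. It has no paths, no determinants, no sum over permutations and no sign-reversing involution. It uses only these basic facts:

- **(P1)** $\Phi_A$ is linear in each $g_j$. Indeed, each term of a Pfaffian has exactly one entry with index $j$, and the upper left block is zero.
- **(P2)** $\Phi_A$ vanishes if two of the $g_j$ are equal, since the matrix then has two equal rows.
- **(P3)** $\operatorname{Pf}X=\sum_{q\ge2}(-1)^qX_{1q}\operatorname{Pf}X^{(1,q)}$, where $X^{(1,q)}$ omits rows and columns $1$ and $q$.

Sections 4 and 5 contain the change of coordinates and the specializations, which the earlier route also needs. They include a short proof of Theorem 2(c). Theorems 1.2 and 1.4 of [I] are stated for $U_r$, but the argument there treats $\overline U_r$. The missing symmetry can also be deduced from the main theorem of [FZ].

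**Sources of ideas.** Discarding terms with two equal rows is the idea of the classical alternant proof of the Pieri rule. Our grouping of terms corresponds to the first meeting of two paths in the LGV argument. Reducing a Pfaffian to $0$–$1$ rows by multilinearity is a standard device, used for example in [C+]. For $m=0$, our column sets are, up to conventions, Striker's boolean triangles [Str]. The bijection in Section 4 is Ishikawa's, verified directly here. The reflection in Section 5 is the diagonal flip of [MRR].

## 3. Proof of Theorem 1

**Expand.** Multiply out each $f_j$. Let $C_j\subseteq\{1,\dots,M-j\}$ record the factors of $H_{M-j}$ from which the $z$-term is chosen. Write $C_j$ in decreasing order as column $j$ of an array $C$, and define $w(C)$ as for plane partitions. By (P1),
$$\Phi_A(f_1,\dots,f_n)=\sum_C w(C)\,\Phi_A\bigl(z^{|C_1|+n-1},z^{|C_2|+n-2},\dots,z^{|C_n|}\bigr). \tag{3}$$

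Let $\ell_j(r)$ be the number of elements of $C_j$ that are at least $r$. These occupy the top $\ell_j(r)$ cells of column $j$. So $C$ belongs to $\mathcal P_{n,m}$ exactly when
$$\ell_1(r)\ge\ell_2(r)\ge\dots\ge\ell_n(r) \tag{4}$$
for every $r\ge1$. Call $C$ *bad* otherwise.

**Discard the bad arrays.** For a bad $C$, take the largest $r$ at which (4) fails, say $\ell_j(r)<\ell_{j+1}(r)$. Since (4) holds at $r+1$, we have
$$r\in C_{j+1},\qquad \ell_{j+1}(r)=\ell_j(r)+1.$$
Group $C$ with all arrays that have the same entries $\ge r$ in each column. They are all bad, with the same largest $r$, so these groups partition the bad arrays.

Within a group, the entries less than $r$ are unrestricted. Summing over them restores the factors of index less than $r$. By (P1), the group therefore contributes to (3) a multiple of $\Phi_A(g_1,\dots,g_n)$, where $g_i$ is $z^{\ell_i(r)+n-i}$ times the factors of $H_{M-i}$ of index less than $r$.

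Now $r\in C_{j+1}$ gives $r\le M-j-1$. So in columns $j$ and $j+1$, all factors of index less than $r$ are present and carry the weights $y_v$. Hence
$$g_j=z^{\ell_j(r)+n-j}\prod_{v<r}(1+y_vz)=g_{j+1},$$
and the group contributes $0$ by (P2).

**Evaluate the other terms.** Let $C\in\mathcal P_{n,m}$ have column lengths $\lambda$. If $\lambda_1>N$, its matrix in (3) has a zero first row. Otherwise the first row has a single nonzero entry, a $1$ in column $2n+\lambda_1$. Applying (P3) gives the sign $(-1)^{\lambda_1}$ and deletes row and column $\lambda_1+n$ of $A$.

The other $1$'s of $G$ lie to the left of the deleted column. So the remaining matrix has the same form, for $n-1$ and $(\lambda_2,\dots,\lambda_n)$. Repeating the step gives
$$\Phi_A(z^{\lambda_1+n-1},\dots,z^{\lambda_n})=(-1)^{|\lambda|}\operatorname{Pf}(A_\lambda). \tag{5}$$
Substituting in (3) proves the theorem. ∎

*Example.* For $n=3$ and $m=0$, we expand
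$$\Phi_A\bigl(z^2(1+y_1z)(1+s_2z),\ z(1+s_1z),\ 1\bigr).$$
One of the eight terms is $s_1\Phi_A(z^2,z^2,1)=0$. The other seven correspond to the seven TSSCPPs of size $3$.

## 4. The triangular arrays

**Lemma 3.** The rule
$$n-b_{ij}=\#\{\text{parts}\ge j-i+1\text{ in row }M-j\text{ of }c\}$$
defines a bijection $\mathcal P_{n,m}\to\mathcal B_{n,m}$. It satisfies $\overline U_r(b)=\overline U_r(c)$, and $b\in\mathcal B_{n,m}^k$ if and only if $\lambda_1\le k$.

*Proof.* Conjugate each row of $c$. That is, define $a_{pr}$ by
$$a_{pr}\ge q\iff c_{pq}\ge r\qquad(p,q,r\ge1).$$
This is a bijection on arrays whose rows are partitions.

Column-strictness says that $c_{p+1,q}\ge r$ implies $c_{pq}\ge r+1$. Given this, the bounds on $c$ say that $c_{pq}\ge r$ implies $q\le n$ and $r+p-1\le M-q$. So $\mathcal P_{n,m}$ corresponds to the integer arrays $a$ that vanish for $p+r>M$ and, for $p+r\le M$, satisfy
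$$a_{p+1,r}\le a_{p,r+1}\le a_{pr},\qquad 0\le a_{pr}\le\min(n,\,M+1-p-r).$$
Put $i=M+1-p-r$, $j=M-p$ and $b_{ij}=n-a_{pr}$. These inequalities become exactly the row condition, the column condition and the bounds defining $\mathcal B_{n,m}$. Row $p$ of $c$ is empty exactly when column $M-p$ of $b$ is constantly $n$, which proves the claim about $k$.

Using $b_{M-r,M}=n-(M-r)$, the number of parts equal to $r$ is
$$\sum_p(a_{pr}-a_{p,r+1})=M-r-\sum_{i=1}^{M-r}(b_{i,i+r-1}-b_{i,i+r}).$$
A saturated part $M-i$ occurs exactly when $a_{1,M-i}=i$, that is, when $b_{i,M-1}=n-i$. So the number of saturated parts less than $r$ is
$$r-1-\#\{i:M-r<i<M,\ b_{i,M-1}>n-i\}.$$
The two counts add up to $M-1-U_r(b)$. ∎

## 5. Proof of Theorem 2

**Parts (a) and (b).** In (1), take $t_1=t$, $t_r=u$ and all other variables equal to $1$. Then $w(c)=t^{\overline U_1(c)}u^{\overline U_r(c)}$, and the $H_d$ become those of (2). For $d\ge2$, the factor $1+uz$ comes from $s_d$ if $d\le r$, and from $y_r$ if $d>r$. By Theorem 1 and Lemma 3, it remains to compute $\operatorname{Pf}\bar S_\lambda$ and $\operatorname{Pf}\bar L_\lambda$.

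Both matrices have entries of the form $\alpha_i\beta_j$ above the diagonal, and
$$\operatorname{Pf}(\alpha_i\beta_j)_{1\le i<j\le N}=\alpha_1\beta_2\,\alpha_3\beta_4\cdots\alpha_{N-1}\beta_N. \tag{6}$$
This known identity [IW1] follows from (P3) by induction: the terms $q=3,4$ cancel, as do $q=5,6$ and so on, leaving $q=2$.

Let $\sigma$ be the sum of the $N$ indices retained in $\bar S_\lambda$. By (6), $\operatorname{Pf}\bar S_\lambda=(-1)^{\sigma-N/2}$. For the empty partition the retained indices are consecutive, and this sign is $+1$. For general $\lambda$, the sum $\sigma$ is smaller by $|\lambda|$. Hence $\operatorname{Pf}\bar S_\lambda=(-1)^{|\lambda|}$, which proves (a).

Let $h$ be the number of retained indices that are at most $n+k$. Only $n$ indices are deleted, so $h\ge k$, with equality exactly when $\lambda_1\le k$. By (6),
$$(-1)^{|\lambda|}\operatorname{Pf}\bar L_\lambda=\begin{cases}\varepsilon^{\lceil h/2\rceil}&k\text{ even},\\ \varepsilon^{\lfloor h/2\rfloor}&k\text{ odd}.\end{cases}$$
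The exponent equals $\lfloor k/2\rfloor$ if $h=k$, and is larger if $h>k$. This proves (b).

**Part (c).** Let $m=0$. Put $e=1$ if $c$ has a saturated $1$, that is, if $b_{n-1,n-1}=1$. Put $e=0$ otherwise. Summing over $\mathcal B_{n,0}$, define
$$Z=\sum t^{\overline U_1}u^{\overline U_r},\qquad P=\sum_{e=0}t^{\overline U_1}u^{\overline U_r},\qquad Y=\sum t^{\overline U_1}u^{\overline U_r-e}.$$
Then $Z=uY+(1-u)P$. By (a) and (2), $Z$ is symmetric in $t,u$. So is $P$: by Theorem 1 with $s_1=0$, it is the same Pfaffian with $H_1$ replaced by $1$.

Fix the off-diagonal entries of $b$. This fixes the parts $\ge2$ of $c$, and hence $\overline U_r-e$. The diagonal entries range independently over the intervals
$$b_{i,i+1}\le b_{ii}\le b_{i-1,i},\qquad\text{where } b_{01}=n,\quad b_{n-1,n}=1.$$
The lengths of these intervals sum to $n-1$, and $\overline U_1=\sum_i(b_{i-1,i}-b_{ii})$. Reflecting each $b_{ii}$ in its interval therefore sends $\overline U_1$ to $n-1-\overline U_1$. Imposing $e=0$ shortens the last interval by one, and reflection then sends $\overline U_1$ to $n-2-\overline U_1$.

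Write $F^*(t,u)=t^{n-1}F(1/t,u)$. We have shown that $Y^*=Y$ and $P^*=tP$. Therefore
$$Z^*=uY+(1-u)tP=Z-(1-t)(1-u)P$$
is also symmetric in $t,u$. The symmetry of $Z^*$ and $Z$ gives $t^{n-1}Z(1/t,u)=u^{n-1}Z(t,1/u)$. Replacing $t$ by $1/t$ yields
$$Z(t,u)=(tu)^{n-1}Z(1/t,1/u)=\sum t^{U_1}u^{U_r}.\qquad ∎$$

*The misprint.* Theorem 1.6 of [I] is printed with the border $B_n^NJ_{n+N}$, which reverses the columns of $B_n^N$ instead of its rows. That version fails for $n=N=2$ and $k=0$. The first column of the border is then zero and the first row of $\bar L$ is divisible by $\varepsilon$, so the limit is $0$, whereas $|\mathcal B_{2,0}^0|=1$. The intended border is $J_nB_n^N$, as in [I, Corollary 7.8] and in Theorem 2(b).

## 6. The constant term form

Ishikawa's constant term formula also follows from (P1) and (P2). Let $V=(z_j^{\,p-1})$, with $1\le j\le n$ and $1\le p\le n+N$. The Pfaffian below alternates in $z_1,\dots,z_n$, so it defines a symmetric polynomial $F_A$ by
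$$\operatorname{Pf}\begin{pmatrix}0&V\\-V^{\mathsf T}&A\end{pmatrix}=F_A(z_1,\dots,z_n)\prod_{i<j}(z_i-z_j).$$
Multiply by $\prod_jf_j(1/z_j)$ and take the constant term. By (P1), this replaces row $j$ of $V$ by the coefficients of $f_j$. Hence
$$\Phi_A(f_1,\dots,f_n)=\operatorname{CT}\ F_A(z_1,\dots,z_n)\prod_{i<j}\Bigl(1-\frac{z_j}{z_i}\Bigr)\prod_{j=1}^nH_{M-j}(1/z_j).$$
Under the specialization (2), this is [I, Theorem 8.1]. The left side is written there as the expansion of the alternating form $\Phi_A$ in maximal minors, whose coefficients are given by (5).
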